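\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bfcA}{{\boldsymbol{\mathcal{A}}}}
\newcommand{\bfu}{{\boldsymbol{u}}}
\newcommand{\bff}{{\boldsymbol{f}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}

\numberwithin{equation}{section}
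\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Sparse resultants without extraneous factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, which sparse resultants are the determinant of a single Sylvester matrix, for systems whose supports are the lattice points of polytopes with a common normal fan and sufficiently long edges. This happens if and only if the polytopes are parallelotopes that agree in all directions but one. Matrices of arbitrary linear forms whose corank detects a second root allow exactly one more free direction.

As a consequence, a projective toric variety has a rank one Ulrich sheaf for a sufficiently ample polarization if and only if its fan is that of a parallelotope.
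\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Sylvester wrote the resultant of two univariate polynomials as the determinant of a matrix whose rows are monomial multiples of these polynomials, and Dixon did the same for three polynomials of a common bidegree. For most other systems, the known matrices of this kind have a determinant that is only a multiple of the resultant. Macaulay identified the extraneous factor as a minor in the dense case. In the sparse case, the matrices are due to Canny and Emiris \cite{CE00}, a quotient formula to D'Andrea \cite{DAn02}, and the identification of the extraneous factor of suitable Canny--Emiris matrices to D'Andrea, Jeronimo and Sombra \cite{DJS23}.

It is natural to ask when a better choice of monomials makes this factor disappear. Sturmfels and Zelevinsky found such choices for certain unmixed multihomogeneous systems \cite{SZ94}. Weyman and Zelevinsky obtained them, along with other determinantal formulae, from direct images of Koszul complexes \cite{WZ94}. The formulae arising in this way on products of projective spaces were analyzed by Dickenstein and Emiris \cite{DE03} and, for scaled supports, by Emiris and Mantzaflaris \cite{EM12}. Outside these products, there are Sylvester matrices for rectangles with cut corners \cite{ZG00,CK04} and Khetan's hybrid matrices for unmixed systems in two and three variables \cite{Khe03,Khe05}. See \cite{CEK26} for a recent survey. To our knowledge, it was not known whether these examples are isolated or whether general polytopes admit similar formulae.

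We settle this question for polytopes with a common normal fan and long edges.

\medskip
Let $M$ be a lattice of rank $n\ge2$ and $\T_M$ the corresponding complex torus. Let $\Delta_0,\dots,\Delta_n\subset M_\R$ be $n$-dimensional lattice polytopes with the same normal fan $\Sigma$. Put $\cA_i=\Delta_i\cap M$ and
\[
F_i=\sum_{a\in\cA_i}u_{i,a}\,\chi^a,\quad i=0,\dots,n,
\]
and let $\Res_\bfcA\in\Z[\bfu]$ be the sparse resultant of these general Laurent polynomials \cite{GKZ94,DS15}.

A \emph{determinantal formula} is a square matrix $\cM$ over $\C[\bfu]$ whose determinant is a nonzero constant multiple of $\Res_\bfcA$. It is \emph{linear} if its entries are linear forms. It is of \emph{Sylvester type} if there are finite sets $\cB,\cB_0,\dots,\cB_n\subset M$ with $\cB_i+\cA_i\subset\cB$ such that its rows are the coefficient vectors of the $\chi^bF_i$, $b\in\cB_i$, in the basis $(\chi^b)_{b\in\cB}$. We assume nothing about the shape of these sets.

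Lengths of edges are measured with respect to $M$. In the statements below, $c(\Sigma)$ is a constant that depends only on the fan.

\begin{theorem}\label{thm:A}
Suppose that all the edges of the $\Delta_i$'s have length at least $c(\Sigma)$. Then $\Res_\bfcA$ has a determinantal formula of Sylvester type if and only if the $\Delta_i$'s are parallelotopes and, in at least $n-1$ of the $n$ edge directions, the length of $\Delta_i$ does not depend on $i$.
\end{theorem}

In particular, if a lattice polytope is not a parallelotope, then every Sylvester matrix for its large multiples has an extraneous factor.

We say that a determinantal formula \emph{separates roots} if its corank is at least $2$ at every system having two distinct roots in $\T_M$. This property is needed to count roots by means of the kernel. In our setting it holds for the formulae of Sylvester type and for those given by Weyman complexes (\S\ref{sec:res}).

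\begin{theorem}\label{thm:B}
Suppose that all the edges of the $\Delta_i$'s have length at least $c(\Sigma)$. Then $\Res_\bfcA$ has a linear determinantal formula that separates roots if and only if the $\Delta_i$'s are parallelotopes and, in at least $n-2$ of the $n$ edge directions, the length of $\Delta_i$ does not depend on $i$.
\end{theorem}

For rectangles, the formulae in Theorem \ref{thm:B} are the Koszul matrices studied in \cite{BMT20}. In both theorems the ``if'' part is a direct application of the method of \cite{WZ94}, and the new content is the ``only if'' part.

For entries of arbitrary degree we have the next result. It applies, for instance, to all simplicial polytopes, and so Khetan's formulae have no analogue for them beyond dimension three.

\begin{theorem}\label{thm:C}
Suppose that $n\ge4$, that $\Delta_0$ is Minkowski indecomposable, and that all the edges of the $\Delta_i$'s have length at least $c(\Sigma)$. Then no determinantal formula for $\Res_\bfcA$ separates roots.
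\end{theorem}

Eisenbud, Schreyer and Weyman related determinantal formulae for Chow forms to Ulrich sheaves \cite{ESW03}. In these terms we obtain the following.

\begin{corollary}\label{cor:ulrich}
Let $L$ be a very ample line bundle on the toric variety $X_\Sigma$, of degree at least $c(\Sigma)$ on every invariant curve. Then $(X_\Sigma,L)$ has an Ulrich sheaf of rank one if and only if $\Sigma$ is the normal fan of a parallelotope.
\end{corollary}

The proofs have three steps. First, a formula that separates roots comes from a divisor on $X_\Sigma$, some of whose twists have no cohomology. As usual for determinantal hypersurfaces \cite{Bea00}, this is seen by studying the cokernel of the matrix. Second, these vanishings are close to being polyhedral conditions, and so they pass to a real piecewise linear function. Third, we classify the functions that occur. The cohomological vanishing for one such function is a weak condition, see \cite{ABKW20,BW19} for its study. Here the vanishings for several twists force one of the functions to be the support function of a flat polytope, and slicing along this polytope lowers the dimension.

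Our classification is not complete in all respects. We give no value for $c(\Sigma)$, and some bound on the edges is necessary, as linear systems show. The common fan is also necessary: Example \ref{exm:shear} gives a family of Sylvester formulae for polytopes with different fans. We do not classify nonlinear formulae for decomposable polytopes, and we do not know whether the condition of separating roots can be dropped from Theorem \ref{thm:B}.

The paper is organized as follows. In \S\ref{sec:poly} we study the cohomology of piecewise linear functions and prove the polyhedral classification. In \S\ref{sec:res} we relate determinantal formulae to divisors. In \S\ref{sec:class} we combine both parts.

\section{Polyhedral geometry}\label{sec:poly}

\subsection{Cohomology of piecewise linear functions}

In this section the rank $n$ of $M$ is arbitrary. Let $N$ be the dual lattice, $\Sigma$ a complete rational fan in $N_\R$ and $X=X_\Sigma$. For a ray $\rho\in\Sigma(1)$, let $v_\rho$ be its primitive generator and $D_\rho$ the corresponding prime divisor. For $t\in\Z^{\Sigma(1)}$ put $D_t=-\sum_\rho t_\rho D_\rho$.

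Let $\PL(\Sigma)$ be the space of real functions that are linear on each cone. We identify $\psi\in\PL(\Sigma)$ with the vector $(\psi(v_\rho))_\rho$. The functions given on each cone by an element of $M$ are called \emph{integral}. They form a lattice in $\PL(\Sigma)$, and the divisors $D_\psi$ with $\psi$ integral are the invariant Cartier divisors.

The support function of a polytope $P$ is $h_P(v)=\min_{x\in P}\langle v,x\rangle$. For an invariant curve $C\subset X$, the degree of $D_\psi$ on $C$ extends to a linear form $\psi\mapsto\psi\cdot C$ on $\PL(\Sigma)$. The function $\psi$ is the support function of a polytope if and only if all these numbers are nonnegative. This polytope has normal fan $\Sigma$ if and only if they are all positive, and then they are the lengths of its edges \cite[Chapter 6]{CLS11}. The self-intersection number of $D_\psi$ divided by $n!$ extends to a polynomial $\vol$ on $\PL(\Sigma)$, with $\vol(h_P)$ equal to the volume of $P$.

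For $J\subset\Sigma(1)$ put
\[
V_J=\bigcup_{\sigma\in\Sigma}\conv(v_\rho\mid\rho\in J,\ \rho\subset\sigma)
\quad\text{and}\quad b^q(J)=\dim\widetilde H^{q-1}(V_J,\C).
\]
By \cite[Theorem 9.1.3]{CLS11}, for $m\in M$ we have
\begin{equation}\label{eq:coh}
\dim H^q(X,\cO(D_t))_m=b^q(\{\rho\mid\langle v_\rho,m\rangle<t_\rho\}).
\end{equation}

For $\psi\in\PL(\Sigma)$ and $x\in M_\R$ put
\[
U(\psi,x)=\{v\in N_\R\mid\langle v,x\rangle<\psi(v)\}
\quad\text{and}\quad \eta^q(\psi,x)=\dim\widetilde H^{q-1}(U(\psi,x),\C).
\]
Let $J=\{\rho\mid\langle v_\rho,x\rangle<\psi(v_\rho)\}$. The sets $U(\psi,x)$ and $V_J$ meet the same cones, and they do so in convex sets. Hence they are homotopy equivalent, and $\eta^q(\psi,x)=b^q(J)$.

Let $Z(\psi,x)$ be the complement of the image of $U(\psi,x)$ in the sphere $(N_\R\setminus0)/\R_{>0}$. Alexander duality gives
\begin{equation}\label{eq:alex}
\eta^q(\psi,x)=\dim\widetilde H^{n-1-q}(Z(\psi,x),\C).
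\end{equation}
For $t\in\R^{\Sigma(1)}$ and $J\subset\Sigma(1)$, consider also the open chamber
\[
\Gamma_J(t)=\{x\in M_\R\mid\langle v_\rho,x\rangle<t_\rho\text{ for }\rho\in J,\ \langle v_\rho,x\rangle>t_\rho\text{ for }\rho\notin J\}.
\]

\begin{definition}
The function $\psi$ is \emph{$q$-trivial} if $\eta^q(\psi,x)=0$ for all $x$ outside a finite union of hyperplanes. Equivalently, $\Gamma_J(\psi)=\emptyset$ whenever $b^q(J)\ne0$. It is \emph{acyclic} if it is $q$-trivial for every $q$.
\end{definition}

This says that the asymptotic cohomological function of degree $q$ in the sense of \cite{HKP06} vanishes. By the first description, the notion does not depend on the fan, and it is preserved by adding a linear function or multiplying by a positive number. By the second, it is a closed condition on $\PL(\Sigma)$.

\begin{lemma}\label{lem:approx}
Let $\psi\in\PL(\Sigma)$. There are invariant divisors $E_r=D_{\psi_r}+R_r$, $r\ge1$, with the following properties:
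\begin{enumerate}
\item $\psi_r$ is integral, $\psi_r-r\psi$ is bounded, and the $R_r$'s lie in a finite set,
\item if $\varphi$ is integral and $\psi-\varphi$ is $q$-trivial, then $H^q(X,\cO(E_r-rD_\varphi))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose points $x_r$ in a bounded subset of $M_\R$ such that none of the numbers $r\psi(v_\rho)-\langle v_\rho,x_r\rangle$ is an integer. Let $t_\rho$ be their ceilings and put $E_r=D_t$. Any integral $\psi_r$ at bounded distance from $r\psi$ satisfies (1).

For $m\in M$ let $J=\{\rho\mid\langle v_\rho,m\rangle<t_\rho-r\varphi(v_\rho)\}$. Then $m+x_r\in\Gamma_J(r(\psi-\varphi))$, so $b^q(J)=0$. Now (2) follows from \eqref{eq:coh}.
\end{proof}

\begin{lemma}\label{lem:basic}
Let $\psi\in\PL(\Sigma)$.
\begin{enumerate}
\item $\psi$ is $q$-trivial if and only if $-\psi$ is $(n-q)$-trivial.
\item If $\psi=h_K$ for a polytope $K$, then it is $0$-trivial if and only if $\dim K<n$.
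\item If $\psi$ is acyclic, then $\vol(\psi)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\Gamma_J(\psi)$, comparing on each cone as above shows that $Z(\psi,x)$ is homotopy equivalent to $V_{\Sigma(1)\setminus J}$. By \eqref{eq:alex} we get $\eta^q(\psi,x)=\eta^{n-q}(-\psi,-x)$, which gives (1). Statement (2) holds because $U(h_K,x)$ is empty exactly when $x\in K$.

For (3), the divisors in Lemma \ref{lem:approx} satisfy $\chi(\cO(E_r))=0$. For fixed $R$, the Euler characteristic of $\cO(R+D_\varphi)$ is a polynomial in the integral function $\varphi$, whose part of degree $n$ is $\vol(\varphi)$ and which has no terms of higher degree \cite{Kle66}. Divide by $r^n$ and let $r\to\infty$.
\end{proof}

\subsection{Concavity and slices}

For a family of polytopes $P_i$ and a set of indices $I$ we write $P_I=\sum_{i\in I}P_i$, with $P_\emptyset=\{0\}$. We use the same convention for divisors. The next result is a variant of Castelnuovo--Mumford regularity.

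\begin{proposition}\label{prop:concave}
Let $n\ge2$, let $P_1,\dots,P_{n-1}$ be rational polytopes with normal fan $\Sigma$, and let $\psi\in\PL(\Sigma)$. Suppose that $\psi-h_{P_I}$ is $(\#I+1)$-trivial for every $I\subset\{1,\dots,n-1\}$. Then $\psi$ is the support function of a polytope.
\end{proposition}

\begin{proof}
After scaling, the $P_i$'s are lattice polytopes. Let $L_i$ be the corresponding ample divisors, let $E_r$ be as in Lemma \ref{lem:approx}, and put $\cF=\cO(E_r)$.

Let $C\simeq\P^1$ be an invariant curve. The lattice points of $rP_i$ outside the edge corresponding to $C$ give sections of $rL_i$ whose common zero set is $C$. Taking a general combination $f_i$ of them for each $i$, we obtain a subscheme $Z=Z(f_1,\dots,f_{n-1})$ of dimension one that contains $C$.

Consider the Koszul complex of the $f_i$'s on $\cF$, with term $\bigoplus_{\#I=j}\cF(-rL_I)$ in cohomological degree $-j$. Its hypercohomology $\mathbb H^1$ vanishes, because $H^{\#I+1}(\cF(-rL_I))=0$ for all $I$. Its homology sheaves are supported on the curve $Z$, and so this $\mathbb H^1$ equals $H^1(\cF\otimes\cO_Z)$. Hence $H^1$ vanishes on every quotient of $\cF\otimes\cO_Z$.

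The sheaf $\cO(R_r)\otimes\cO_C$ has positive rank on $C$, so it has a quotient $\cO_{\P^1}(a_r)$. Since the $R_r$'s lie in a finite set, the $a_r$'s can be chosen bounded. Then $\cO_{\P^1}(a_r+\psi_r\cdot C)$ is a quotient of $\cF\otimes\cO_Z$, and so $a_r+\psi_r\cdot C\ge-1$. Dividing by $r$ and passing to the limit gives $\psi\cdot C\ge0$. This holds for all $C$, as required.
\end{proof}

Let $M_\R=H\oplus H'$ be a decomposition into rational subspaces and put $d=\dim H'$. The \emph{slice} of a polytope $P$ at $z\in H'$ is $P(z)=\{y\in H\mid y+z\in P\}$.

\begin{proposition}\label{prop:slice}
Let $P$ be an $n$-dimensional polytope and $K\subset H$ a polytope, with $h_P,h_K\in\PL(\Sigma)$. If $h_K-h_P$ is $q$-trivial, then for every $z$ with $P(z)\ne\emptyset$ the function $h_K-h_{P(z)}$ on $H^\vee$ is $(q-d)$-trivial.
\end{proposition}

\begin{proof}
Let $z$ be an interior point of the projection of $P$ to $H'$. Let $y\in H$ and put $x=y-z$. We claim that
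\begin{equation}\label{eq:slice}
\eta^q(h_K-h_P,x)=\eta^{q-d}(h_K-h_{P(z)},y).
\end{equation}

Put $Q=P+x$, so that $Q\cap H=P(z)+y$, and write $\overline v$ for the restriction of $v\in N_\R$ to $H$. The sets $Z=Z(h_K-h_P,x)$ and $Z'=Z(h_K-h_{P(z)},y)$ are defined respectively by
\[
h_K(\overline v)\le h_Q(v)\qquad\text{and}\qquad h_K(\overline v)\le h_{Q\cap H}(\overline v).
\]
Since $H$ meets the interior of $Q$, the function $h_Q$ is negative on $H^\perp\setminus0$. Hence, on each fiber of $v\mapsto\overline v$, it is concave and tends to $-\infty$ at infinity. By linear programming duality, its maximum on this fiber is $h_{Q\cap H}(\overline v)$.

Restriction therefore gives a continuous surjection $Z\to Z'$ whose fibers are homeomorphic to compact convex sets. By the Vietoris--Begle theorem, it induces isomorphisms in cohomology. Together with \eqref{eq:alex}, this proves \eqref{eq:slice}.

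The normal cones of the slices are unions of images of cones of $\Sigma$. Hence all the functions $h_K-h_{P(z)}$ are linear on the cones of a single rational fan in $H^\vee$, and they depend continuously on $z$. If one of them were not $(q-d)$-trivial, then the right-hand side of \eqref{eq:slice} would be nonzero on a nonempty open set of pairs $(y,z)$. This contradicts the hypothesis.
\end{proof}

We also need to describe the slices close to a facet. Suppose that $d=1$ and identify $H'$ with $\R$, so that each point has a \emph{height}.

\begin{lemma}\label{lem:near}
Let $P_0,\dots,P_n$ be polytopes with normal fan $\Sigma$, each of minimal height $0$, attained on a facet $G_i=P_i(0)$. There are a rational fan $\Sigma'$ in $H^\vee$ and a function $\delta\in\PL(\Sigma')$ such that, for all small $\varepsilon>0$ and all $I\ne\emptyset$, the slice $P_I(\varepsilon)$ has normal fan $\Sigma'$ and
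\[
h_{P_I(\varepsilon)}=h_{G_I}+\varepsilon\,\delta.
\]
In particular $P_I(\#I\,\varepsilon)=\sum_{i\in I}P_i(\varepsilon)$ for small $\varepsilon$. If $h_K\in\PL(\Sigma)$ with $K\subset H$, then $h_K\in\PL(\Sigma')$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be smaller than all the positive heights of vertices. The vertices of $P_I(\varepsilon)$ lie on the edges of $P_I$ that have exactly one endpoint in $G_I$. These edges correspond to a set of cones $\tau\in\Sigma$ that does not depend on $I$.

The vertex corresponding to $\tau$ has the form $g_{I,\tau}+\varepsilon w_\tau$, where $g_{I,\tau}$ is a vertex of $G_I$ and $w_\tau$ depends only on $\tau$. Its normal cone is the image $\overline\tau$ of $\tau$ in $H^\vee$. Let $\Sigma'$ be the fan with these maximal cones. On $\overline\tau$, the support function of the slice is the linear function $g_{I,\tau}+\varepsilon w_\tau$. Letting $\varepsilon\to0$ shows that $h_{G_I}$ agrees with $g_{I,\tau}$ there, so we can take $\delta=w_\tau$ on $\overline\tau$.

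Finally, $h_K$ is given on $\tau$ by a point of $K\subset H$, and so it is linear on $\overline\tau$.
\end{proof}

\subsection{Functions of type $p$}

For $0\le p\le n$ put $\cL_p=\{0,\dots,n+1\}\setminus\{p,p+1\}$. This set has $n$ elements.

\begin{definition}\label{def:type}
Let $P_0,\dots,P_n$ be polytopes with normal fan $\Sigma$. A function $\psi\in\PL(\Sigma)$ has \emph{type $p$} for them if, for all $q$ and all $I\subset\{0,\dots,n\}$, the function $\psi-h_{P_I}$ is $q$-trivial unless
\begin{equation}\label{eq:type}
q=p\quad\text{and}\quad\#I\in\{p,p+1\}.
\end{equation}
In particular, $\psi-h_{P_I}$ is acyclic when $\#I\in\cL_p$.
\end{definition}

Suppose that $\Sigma$ is the fan of a parallelotope with edge directions $w_1,\dots,w_n$. Then every $\psi\in\PL(\Sigma)$ is uniquely the sum of a linear function and a combination $\sum_jq_j(\psi)\,h_{[0,w_j]}$. Moreover, $\vol(\psi)$ is a nonzero constant times $\prod_jq_j(\psi)$.

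\begin{lemma}\label{lem:box}
In this situation, if $\psi$ has type $p$, then for each $j$ there is $I$ with $q_j(\psi)=q_j(h_{P_I})$.
\end{lemma}

\begin{proof}
Take a maximal chain of subsets of $\{0,\dots,n\}$. It contains $n$ sets $I$ with $\#I\in\cL_p$. By Lemma \ref{lem:basic}(3), each of them satisfies $q_j(\psi)=q_j(h_{P_I})$ for some $j$. The numbers $q_j(h_{P_I})$ increase strictly along the chain, so each $j$ is used at most once. Hence every $j$ is used.
\end{proof}

\begin{theorem}\label{thm:real}
Let $n\ge1$ and let $P_0,\dots,P_n$ be rational polytopes with normal fan $\Sigma$. If some $\psi\in\PL(\Sigma)$ has type $p$ for them, then the $P_i$'s are parallelotopes.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $n\ge2$. By Lemma \ref{lem:basic}(1), the function $h_{P_0+\dots+P_n}-\psi$ has type $n-p$, so we may assume that $p\ge1$.

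\smallskip
\emph{Step 1: $\psi$ is the support function of a flat polytope.} The condition \eqref{eq:type} implies that $q\le\#I$. Hence Proposition \ref{prop:concave} applies, and $\psi=h_K$ for a polytope $K$. Since $0\in\cL_p$, this function is acyclic, and so $\dim K<n$ by Lemma \ref{lem:basic}(2).

Translate $K$ so that it contains the origin, and let $H$ be its linear span. This subspace is rational, because the edges of $K$ are parallel to edges of $P_0$. Choose a rational complement $H'$.

\smallskip
\emph{Step 2: $H$ is a hyperplane, and the $P_i$'s have two facets parallel to it.} Let $v\in H^\perp$ be generic and let $G_i$ be the face of $P_i$ where $v$ is minimal. Then $v$ selects a vertex of the projection of $P_I$ to $H'$. Hence, up to translation, $G_I$ is a slice of $P_I$ for every $I\ne\emptyset$. The $G_i$'s are parallel to a common subspace of $H$, whose dimension $g$ is that of each $G_i$.

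Consider the polynomial
\[
\Phi(t_0,\dots,t_n)=\vol_H\Big(h_K-\sum_it_i\,h_{G_i}\Big).
\]
A mixed volume in which more than $g$ arguments are among the $G_i$'s vanishes, so $\Phi$ has degree at most $g$. Let $\phi(\ell)$ be the average of $\Phi$ over the indicator vectors of the subsets of size $\ell$. The average of a product of $j$ distinct variables is $\binom{\ell}{j}/\binom{n+1}{j}$. Hence $\phi$ is given by a polynomial in $\ell$ of degree at most $g$.

We have $\phi(0)=\vol_H(K)>0$. By Proposition \ref{prop:slice} and Lemma \ref{lem:basic}(3), $\phi$ vanishes at the $n-1$ nonzero elements of $\cL_p$. Thus $n-1\le g\le\dim H\le n-1$. This proves the claim, since the argument applies to both $v$ and $-v$.

\smallskip
\emph{Step 3: the slices close to these facets are translates of them.} Translate the $P_i$'s so that we are in the situation of Lemma \ref{lem:near}, and let $\varepsilon>0$ be small and rational. The polytopes $P_1(\varepsilon),\dots,P_n(\varepsilon)$ are rational, with normal fan $\Sigma'$. Put
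\[
\psi_\varepsilon=h_K-h_{P_0(\varepsilon)}\in\PL(\Sigma').
\]
For $I\subset\{1,\dots,n\}$ and $I'=I\cup\{0\}$ we have
\[
\psi_\varepsilon-\sum_{i\in I}h_{P_i(\varepsilon)}=h_K-h_{P_{I'}(\#I'\varepsilon)}.
\]
By Proposition \ref{prop:slice}, $\psi_\varepsilon$ has type $p-1$ for $P_1(\varepsilon),\dots,P_n(\varepsilon)$. By induction, $\Sigma'$ is the fan of a parallelotope.

Fix an edge direction $j$ of this parallelotope. By Lemma \ref{lem:box}, for each such $\varepsilon$ there is a set $I'\ni0$ with
\[
q_j(h_K)=q_j(h_{G_{I'}})+\#I'\,\varepsilon\,q_j(\delta).
\]
Some $I'$ occurs for two different values of $\varepsilon$, and so $q_j(\delta)=0$. As this holds for all $j$, the function $\delta$ is linear, given by a vector $w\in H$. Therefore $P_i(\varepsilon)=G_i+\varepsilon w$, and $G_i$ is a parallelotope.

\smallskip
\emph{Step 4: conclusion.} Let $z_i$ be the maximal height in $P_i$. For $0<z\le z_i$ and small $s>0$, convexity gives
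\[
(1-s)\,G_i+s\,P_i(z)\subset P_i(sz)=G_i+sz\,w.
\]
Comparing support functions, $P_i(z)\subset G_i+zw$. In particular the top facet $P_i(z_i)$ is contained in $G_i+z_iw$.

Exchanging top and bottom shows that $G_i$ is contained in a translate of $P_i(z_i)$. Hence $P_i(z_i)=G_i+z_iw$ and, by convexity, $P_i(z)=G_i+zw$ for all $0\le z\le z_i$. So $P_i$ is a prism over the parallelotope $G_i$.
\end{proof}

\section{Sparse resultants}\label{sec:res}

\subsection{The incidence variety}

We return to the notation of the introduction. Let $X=X_\Sigma$ and let $L_i$ be the ample divisor associated to $\Delta_i$. Throughout this section we assume the following.
\begin{equation}\label{eq:pos}
\parbox{0.8\textwidth}{Each $L_i$ is very ample, and any $2n+3$ distinct points of $X$ impose independent conditions on its sections.}
\end{equation}
This holds when the edges are long enough. Indeed, if $L_*$ is a fixed very ample divisor, then $L_i-(2n+2)L_*$ is nef in that case, and so it is globally generated.

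Let $V=\bigoplus_iH^0(X,\cO(L_i))$ be the space of systems, with coordinate ring $S=\C[\bfu]$. Put
\[
W=\{(\bff,x)\in V\times X\mid \bff(x)=0\},
\]
with projections $\pi\colon W\to V$ and $\varpi\colon W\to X$. The map $\varpi$ is a vector bundle, so $W$ is a normal variety of dimension $\dim V-1$. By definition, $\Res_\bfcA$ is an equation of $\pi_*W$. Put $Y=\pi(W)$, and let $Y_2\subset Y$ be the closure of the set of systems with two distinct roots.

\begin{lemma}\label{lem:inc}
\begin{enumerate}
\item The systems with infinitely many roots form a closed set of codimension at least $2n+3$ in $V$, whose preimage has codimension at least $2$ in $W$.
\item $\pi\colon W\to Y$ is birational, and $\Res_\bfcA$ is an irreducible equation of $Y$.
\item $Y_2$ is irreducible of codimension $2$ in $V$. At its general point, $Y$ consists of two smooth transversal branches. At all its other points of codimension one, $Y$ is regular.
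\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:pos}, for $s\le2n+3$ the systems with $s$ distinct roots have codimension at least $s(n+1)-sn=s$. The fibers of $\pi$ have dimension at most $n$, so this gives (1).

The systems with a root in the singular locus of $X$ have codimension at least $(n+1)-(n-2)=3$. Those with a nonreduced root at a smooth point have codimension at least $2(n+1)-(2n-1)=3$. Hence, outside a closed set of codimension $3$, the scheme of roots consists of at most two reduced smooth points.

Near a reduced isolated root the map $\pi$ is an immersion, by Nakayama's lemma. So $Y$ is smooth at a system whose only root is a reduced smooth point. By (1), $Y$ is a hypersurface, and its general point is of this kind. This proves (2).

The set $Y_2$ is the closure of the image of a vector bundle over the complement of the diagonal in $X\times X$. This bundle has dimension $\dim V-2$, and by (1) it is generically finite over its image. So $Y_2$ is irreducible of codimension $2$. At a system with two reduced smooth roots $x$ and $y$, the tangent hyperplanes of the two branches of $Y$ are defined by linear forms in the values at $x$ and at $y$, respectively. These hyperplanes are distinct by \eqref{eq:pos}.
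\end{proof}

\subsection{Weyman complexes}

We recall the construction from \cite{Wey94,WZ94}, see also \cite[Chapter 3]{GKZ94}. Let $D$ be an invariant Weil divisor on $X$. Locally on $X$, the $F_i$'s are part of a system of linear coordinates on $V$. So their Koszul complex, with terms $\bigoplus_{\#I=j}\cO(D-L_I)\otimes S(-j)$, is a resolution of $\varpi^*\cO(D)$.

Let $G(D)$ be the minimal complex of graded free $S$-modules that represents $R\pi_*\varpi^*\cO(D)$. The Koszul differentials vanish at the origin of $V$, and therefore
\begin{equation}\label{eq:weyman}
G(D)_j=\bigoplus_{\#I-q=j}H^q(X,\cO(D-L_I))\otimes S(-\#I).
\end{equation}
Its homology is zero in positive degrees, and it is $H^i(W,\varpi^*\cO(D))$ in degree $-i\le0$.

We say that $D$ has \emph{type $p$} if $H^q(X,\cO(D-L_I))=0$ unless \eqref{eq:type} holds.

\begin{proposition}\label{prop:suff}
If $D$ has type $p$, then the differential of $G(D)$ is a linear determinantal formula that separates roots. If $p=0$, it is of Sylvester type.
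\end{proposition}

\begin{proof}
By \eqref{eq:weyman}, $G(D)$ is an injective map $G(D)_1\to G(D)_0$ given by linear forms, with cokernel $\pi_*\varpi^*\cO(D)$. This cokernel is supported on $Y$, and its length at the generic point of $Y$ is the degree of $\pi$. So the matrix is square, and its determinant is an equation of $\pi_*W$.

At a general point of $Y_2$ the fiber of the cokernel has dimension $2$. By semicontinuity, the corank is at least $2$ on all of $Y_2$.

If $p=0$, then $G(D)$ is the complex of global sections of the Koszul complex. In the monomial bases its matrix is of Sylvester type.
\end{proof}

\subsection{From formulae to divisors}

\begin{proposition}\label{prop:nec}
Let $\cM$ be a determinantal formula that separates roots. Then there is an invariant Weil divisor $D$ such that $\cO(D)$ is Cohen--Macaulay and
\[
H^q(X,\cO(D-L_I))=0\quad\text{unless}\quad\#I-q\in\{0,1\}.
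\]
If $\cM$ is linear, then $D$ has type $p$ for some $p$. Every formula of Sylvester type separates roots, and for it one can take $D$ of type $0$.
\end{proposition}

\begin{proof}
Let $Q$ be the quotient of the free $S$-module indexed by the columns of $\cM$ by the submodule generated by its rows. It has projective dimension one, and $\det\cM$ is irreducible. So $Q$ is a maximal Cohen--Macaulay module of rank one over $A=S/(\Res_\bfcA)$. The normalization of $A$ is $\overline A=H^0(W,\cO_W)$.

\smallskip
\emph{Step 1: $Q$ is an $\overline A$-module.} The module $Q$ is the intersection of its localizations at the primes of height one of $A$, so it is enough to check the claim at these primes. By Lemma \ref{lem:inc}(3), we only need to consider the local ring $(R,\mathfrak m)$ of $Y$ along $Y_2$.

This ring is Gorenstein, and its normalization $\overline R$ satisfies $\operatorname{length}(\overline R/R)=1$. Hence $\mathfrak m$ is an ideal of $\overline R$. Since $\cM$ separates roots, $Q_R=Q\otimes_AR$ is not cyclic. We now argue as in \cite{Bas63}. No map $Q_R\to R$ is surjective, and so $\Hom(Q_R,R)=\Hom(Q_R,\mathfrak m)$ is an $\overline R$-module. The same is then true of its dual, which is $Q_R$.

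\smallskip
\emph{Step 2: the divisor.} By Step 1, $Q$ is a reflexive $\overline A$-module of rank one. By Lemma \ref{lem:inc}(1), the map $W\to\Spec\overline A$ is an isomorphism outside closed sets of codimension at least $2$ on both sides. Embed $Q$ in the function field of $W$, and let $\cN$ be the reflexive hull of the sheaf that it generates. Then $Q=H^0(W,\cN)$.

Since $\varpi$ is a vector bundle, $\varpi^*\colon\Cl(X)\to\Cl(W)$ is bijective. So $\cN\simeq\varpi^*\cO(D)$ for an invariant divisor $D$.

The systems vanishing at a given point $x\in X$ have codimension $n+1$, so some of them have finitely many roots. Over such a system, $W\to\Spec\overline A$ is an isomorphism and $\cN$ is Cohen--Macaulay. As $\varpi$ is smooth, $\cO(D)$ is Cohen--Macaulay at $x$.

\smallskip
\emph{Step 3: $G(D)$ is a resolution of $Q$.} Let $C$ be the cone of the natural map $H^0(W,\cN)\to G(D)$. Its cohomology consists of the modules $H^i(W,\cN)$, placed in the degrees $i=1,\dots,n$. By Lemma \ref{lem:inc}(1), these modules are supported in codimension at least $2n+3$. Hence $\Ext^t_S(C,S)=0$ for $t<n+3$.

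On the other hand, there is an exact sequence
\[
\Ext_S^{t-1}(Q,S)\longrightarrow\Ext^t_S(C,S)\longrightarrow\Ext_S^t(G(D),S).
\]
For $t\ge n+3$ the left term vanishes because $Q$ has projective dimension one, and the right term vanishes because $G(D)_j=0$ for $j>n+1$. So $R\Hom_S(C,S)=0$, and hence $C=0$.

Thus $G(D)$ is a minimal graded free resolution of a module isomorphic to $Q$. It is therefore concentrated in the degrees $0$ and $1$, and \eqref{eq:weyman} gives the first statement.

\smallskip
\emph{Step 4: linear formulae.} If $\cM$ is linear, then it has size $e=\deg\Res_\bfcA$ and it vanishes at the origin. Comparing Betti numbers at the origin, $G(D)$ is also given by an $e\times e$ matrix. Its entries are homogeneous of positive degree. Its determinant generates the Fitting ideal of $Q$, so it is irreducible of degree $e$.

A nonzero term of this determinant is a product of $e$ linear entries. It pairs each generator of $G(D)_0$ of degree $a$ with a generator of $G(D)_1$ of degree $a+1$. Sorting the generators by degree therefore makes the matrix block triangular with square diagonal blocks. By irreducibility there is only one block. So $G(D)_0$ is generated in a single degree $p$ and $G(D)_1$ in degree $p+1$. By \eqref{eq:weyman}, $D$ has type $p$.

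\smallskip
\emph{Step 5: formulae of Sylvester type.} Let $\cM$ be of Sylvester type. Every root $x\in\T_M$ of a system gives a vector $(\chi^b(x))_{b\in\cB}$ in the kernel. The set $\cB$ contains a translate of some $\cA_i$, and $L_i$ is very ample. So distinct roots give independent vectors, and $\cM$ separates roots.

The characters $\chi^b$, $b\in\cB$, satisfy the relations of $Q$ on $W$. Since $Q$ is torsion free of rank one, they define an embedding of $Q$ in the function field of $W$. With this embedding, $\cN=\varpi^*\cO(D_t)$ for $t_\rho=\min_{b\in\cB}\langle v_\rho,b\rangle$. As $H^0(X,\cO(D_t))\ne0$, the type of $D_t$ is $0$.
\end{proof}

\section{The classification}\label{sec:class}

\subsection{From divisors to piecewise linear functions}

We use two known results.
\begin{itemize}
\item A normal affine semigroup ring has only finitely many Cohen--Macaulay divisor classes \cite{BG03}.
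\item Let $\lambda_1,\dots,\lambda_s$ be linear forms on a finite-dimensional normed space. There is $\gamma>0$ such that the distance from any point $y$ to the cone $\{\lambda_1\le0,\dots,\lambda_s\le0\}$ is at most $\gamma\max\{0,\lambda_1(y),\dots,\lambda_s(y)\}$ \cite{Hof52}.
\end{itemize}

\begin{proposition}\label{prop:transfer}
There is a constant $c_0(\Sigma)$ with the following property. Suppose that all the edges of the $\Delta_i$'s have length at least $c_0(\Sigma)$, and let $D$ be an invariant divisor with $\cO(D)$ Cohen--Macaulay. Then there are rational polytopes $P_0,\dots,P_n$ with normal fan $\Sigma$ and a function $\psi\in\PL(\Sigma)$ such that $\psi-h_{P_I}$ is $q$-trivial whenever $H^q(X,\cO(D-L_I))=0$.
\end{proposition}

\begin{proof}
All the constants $\kappa_i$ below depend only on $\Sigma$.

The group $\Cl(X)/\Pic(X)$ embeds in the product of the class groups of the maximal affine toric charts. By \cite{BG03}, the class of $D$ in this group lies in a finite set. Hence $D=D_t$, with $t$ at distance at most $\kappa_1$ from an integral function $\psi_0$.

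Let $J\subset\Sigma(1)$. By Motzkin's transposition theorem, there is a finite set $\Lambda_J$ of rational linear forms on $\R^{\Sigma(1)}$ such that $\Gamma_J(t')=\emptyset$ if and only if $\lambda(t')\le0$ for some $\lambda\in\Lambda_J$.

Suppose that $H^q(X,\cO(D-L_I))=0$ and $b^q(J)\ne0$. By \eqref{eq:coh}, the chamber $\Gamma_J(t-h_{\Delta_I})$ has no lattice point. Every point of $M_\R$ is at bounded distance from $M$. So this chamber becomes empty when each of its inequalities is tightened by a constant $\kappa_2$. Therefore
\[
\lambda(\psi_0-h_{\Delta_I})\le\kappa_3\quad\text{for some }\lambda\in\Lambda_J.
\]

Choose one such $\lambda$ for each of these triples $(I,q,J)$. The inequalities $\lambda(\psi-\sum_{i\in I}\varphi_i)\le0$ define a rational polyhedral cone in the space $\PL(\Sigma)^{n+2}$ of tuples $(\psi,\varphi_0,\dots,\varphi_n)$. Only finitely many cones arise in this way. By \cite{Hof52}, ours contains a point at distance at most $\kappa_4$ from $(\psi_0,h_{\Delta_0},\dots,h_{\Delta_n})$, and after increasing $\kappa_4$ we can take this point to be rational.

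If $c_0(\Sigma)$ is large enough, then $\varphi_i\cdot C>0$ for all $i$ and every invariant curve $C$. So $\varphi_i=h_{P_i}$ for a rational polytope $P_i$ with normal fan $\Sigma$. By construction, $\Gamma_J(\psi-h_{P_I})=\emptyset$ for all the triples above.
\end{proof}

From now on we fix $c(\Sigma)\ge\max\{2,c_0(\Sigma)\}$ large enough to guarantee \eqref{eq:pos}.

\subsection{Parallelotopes}

Suppose that $\Sigma$ is the fan of a parallelotope, with primitive edge directions $w_1,\dots,w_n\in M$. After a translation,
\[
\Delta_i=\sum_{j=1}^n[0,d_{i,j}\,w_j]
\]
with integers $d_{i,j}$. Put $d_{I,j}=\sum_{i\in I}d_{i,j}$. We call the direction $j$ \emph{rigid} if $d_{i,j}$ does not depend on $i$.

\begin{proposition}\label{prop:par}
Suppose that $d_{i,j}\ge2$ for all $i,j$. Then there is a divisor of type $p$ if and only if the number of rigid directions is at least $n-1$ when $p\in\{0,n\}$, and at least $n-2$ otherwise.
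\end{proposition}

\begin{proof}
The stated number is the cardinality of $\cL_p\cap\{1,\dots,n\}$.

Let $x_1,\dots,x_n$ be the coordinates of $M_\R$ in the basis $w_1,\dots,w_n$. An invariant divisor $D$ corresponds to numbers $\alpha_j,\beta_j\in x_j(M)$, in such a way that its sections are the lattice points with $\alpha_j<x_j\le\beta_j$ for all $j$. Subtracting $L_I$ replaces $\beta_j$ by $\beta_j-d_{I,j}$. Put $q_j=\beta_j-\alpha_j$.

The sets $V_J$ are joins of $n$ pieces, each of which is empty, a point or a pair of points. By \eqref{eq:coh}, a weight $m$ contributes to the cohomology of $\cO(D)$ exactly when each $x_j(m)$ lies in the half-open interval between $\alpha_j$ and $\beta_j$. It then contributes in degree $\#\{j\mid q_j<0\}$. In particular:
\begin{enumerate}
\item[(a)] if some $q_j$ is zero, then $\cO(D)$ has no cohomology,
\item[(b)] if no $q_j$ is zero and at most one of them satisfies $|q_j|<1$, then $\cO(D)$ has some cohomology.
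\end{enumerate}
For (b), choose $m\in M$ whose coordinate lies in the shortest of the intervals, and adjust its other coordinates by adding multiples of the $w_j$'s.

Suppose that $D$ has type $p$. Call $j$ \emph{short} for $I$ if $|q_j-d_{I,j}|<1$. Along a maximal chain of subsets, each $j$ is short for at most one set. By (b), each of the $n$ sets of the chain with $\#I\in\cL_p$ has a short index. So it has exactly one, say $j(I)$, and these $n$ indices are distinct. Using (b) again, $q_{j(I)}=d_{I,j(I)}$.

Let $\ell\in\cL_p\cap\{1,\dots,n\}$, and let $I,I'$ be sets of size $\ell$ that differ by exchanging one element. They lie in two maximal chains that agree elsewhere, and so $j(I)=j(I')$. Thus $j=j(I)$ depends only on $\ell$, and $d_{I,j}$ is the same for all the sets of size $\ell$. This makes $j$ rigid. Different values of $\ell$ give different directions, which proves the ``only if'' part.

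Conversely, choose a bijection $j\mapsto\ell_j$ from $\{1,\dots,n\}$ to $\cL_p$ that sends the nonrigid directions to $0$ or to $n+1$. Let $\alpha_j=0$ and $\beta_j=d_{I,j}$ for any $I$ of size $\ell_j$. By (a), $\cO(D-L_I)$ has no cohomology when $\#I\in\cL_p$. When $\#I\in\{p,p+1\}$, the number $q_j-d_{I,j}$ is negative exactly for the $p$ indices with $\ell_j<p$. So $D$ has type $p$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Suppose that there is a linear determinantal formula that separates roots. By Proposition \ref{prop:nec}, there is a Cohen--Macaulay divisor of some type $p$, with $p=0$ if the formula is of Sylvester type. By Proposition \ref{prop:transfer}, there is a function of type $p$ for some rational polytopes with normal fan $\Sigma$. By Theorem \ref{thm:real}, $\Sigma$ is the fan of a parallelotope. The conditions on the lengths then follow from Proposition \ref{prop:par}.

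The converse follows from Propositions \ref{prop:par} and \ref{prop:suff}, with $p=0$ for Theorem \ref{thm:A} and $p=1$ for Theorem \ref{thm:B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that there is such a formula. By Propositions \ref{prop:nec} and \ref{prop:transfer}, there are $\psi$ and $P_0,\dots,P_n$ such that $\psi-h_{P_I}$ is both $0$-trivial and $n$-trivial whenever $2\le\#I\le n-1$.

Since $\Delta_0$ is indecomposable, every element of $\PL(\Sigma)$ is the sum of a multiple of $h_{\Delta_0}$ and a linear function. By Lemma \ref{lem:basic}, such an element is both $0$-trivial and $n$-trivial only if it is linear. As $n\ge4$, this applies to $I=\{0,1\}$ and to $I=\{0,1,2\}$. Subtracting, $h_{P_2}$ is linear, which is absurd.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ulrich}]
A coherent sheaf $\cF$ with support $X$ is Ulrich if and only if $\cF\otimes L^{-j}$ has no cohomology for $j=1,\dots,n$. In that case it is Cohen--Macaulay, and $\cF\otimes L^j$ has no higher cohomology for $j\ge0$ \cite[Proposition 2.1]{ESW03}.

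So an Ulrich sheaf of rank one is reflexive, and $\cF\otimes L\simeq\cO(D)$ for a Cohen--Macaulay divisor $D$ of type $0$, where all the $L_i$'s are divisors of $L$. Conversely, if $D$ has type $0$ then $\cO(D)\otimes L^{-1}$ is Ulrich. The statement now follows from Proposition \ref{prop:transfer}, Theorem \ref{thm:real} and Proposition \ref{prop:par}.
\end{proof}

We finally show that more formulae of Sylvester type appear when the normal fans are allowed to differ.

\begin{example}\label{exm:shear}
Let $w_1,\dots,w_{n-1}\in M$ be linearly independent, and let $\Lambda\subset M_\R$ be a plane containing $w_{n-1}$. Choose $z_0,\dots,z_n\in\Lambda\cap M$ outside the span of the $w_j$'s, and put
\[
\Delta_i=\sum_{j=1}^{n-1}[0,w_j]+[0,z_i],\quad i=0,\dots,n.
\]
Let $\Sigma$ be the normal fan of the sum of these parallelotopes, and consider
\[
\psi=\sum_{j=1}^{n-1}(j+1)\,h_{[0,w_j]}+\sum_{i=0}^nh_{[0,z_i]}.
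\]

For $\#I\le1$, the function $\psi-h_{\Delta_I}$ is the support function of a polytope, and so it is $q$-trivial for $q>0$. For $\#I\ge2$, it is a combination of support functions of segments that lie in a common hyperplane:
\begin{itemize}
\item if $2\le\#I\le n-1$, then $w_{\#I-1}$ does not occur, and the $z_i$'s add only one dimension to the span of the other $w_j$'s,
\item if $\#I=n$, then $w_{n-1}$ does not occur and a single $z_i$ remains,
\item if $\#I=n+1$, then no $z_i$ remains.
\end{itemize}
For $x$ outside this hyperplane, the set $U(\psi-h_{\Delta_I},x)$ is the region above the graph of a continuous function, so it is contractible. Hence $\psi-h_{\Delta_I}$ is acyclic.

The divisor $E_1$ of Lemma \ref{lem:approx} therefore has type $0$. The construction of $G(E_1)$ and the computation of its determinant in Proposition \ref{prop:suff} only use that the $L_i$'s are globally generated and that $\pi$ is generically finite. So $\Res_\bfcA$ has a determinantal formula of Sylvester type, however long the edges are.
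\end{example}

\begin{thebibliography}{ABKW20}

\bibitem[ABKW20]{ABKW20} K.~Altmann, J.~Buczy\'nski, L.~Kastner and A.-L.~Winz, \emph{Immaculate line bundles on toric varieties}, Pure Appl. Math. Q. \textbf{16} (2020).

\bibitem[Bas63]{Bas63} H.~Bass, \emph{On the ubiquity of Gorenstein rings}, Math. Z. \textbf{82} (1963).

\bibitem[Bea00]{Bea00} A.~Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. \textbf{48} (2000).

\bibitem[BG03]{BG03} W.~Bruns and J.~Gubeladze, \emph{Divisorial linear algebra of normal semigroup rings}, Algebr. Represent. Theory \textbf{6} (2003).

\bibitem[BMT20]{BMT20} L.~Bus\'e, A.~Mantzaflaris and E.~Tsigaridas, \emph{Matrix formulae for resultants and discriminants of bivariate tensor-product polynomials}, J. Symbolic Comput. \textbf{98} (2020).

\bibitem[BW19]{BW19} L.~Borisov and C.~Wang, \emph{On H-trivial line bundles on toric DM stacks of dimension $\ge3$}, preprint, 2019.

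\bibitem[CE00]{CE00} J.~Canny and I.~Z.~Emiris, \emph{A subdivision-based algorithm for the sparse resultant}, J. ACM \textbf{47} (2000).

\bibitem[CEK26]{CEK26} C.~Checa, I.~Z.~Emiris and C.~Konaxis, \emph{A sparse overview on sparse resultants}, arXiv:2602.13039.

\bibitem[CK04]{CK04} A.~D.~Chtcherba and D.~Kapur, \emph{Resultants for unmixed bivariate polynomial systems produced using the Dixon formulation}, J. Symbolic Comput. \textbf{38} (2004).

\bibitem[CLS11]{CLS11} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Amer. Math. Soc., 2011.

\bibitem[DAn02]{DAn02} C.~D'Andrea, \emph{Macaulay style formulas for sparse resultants}, Trans. Amer. Math. Soc. \textbf{354} (2002).

\bibitem[DE03]{DE03} A.~Dickenstein and I.~Z.~Emiris, \emph{Multihomogeneous resultant formulae by means of complexes}, J. Symbolic Comput. \textbf{36} (2003).

\bibitem[DJS23]{DJS23} C.~D'Andrea, G.~Jeronimo and M.~Sombra, \emph{The Canny--Emiris conjecture for the sparse resultant}, Found. Comput. Math. \textbf{23} (2023).

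\bibitem[DS15]{DS15} C.~D'Andrea and M.~Sombra, \emph{A Poisson formula for the sparse resultant}, Proc. Lond. Math. Soc. \textbf{110} (2015).

\bibitem[EM12]{EM12} I.~Z.~Emiris and A.~Mantzaflaris, \emph{Multihomogeneous resultant formulae for systems with scaled support}, J. Symbolic Comput. \textbf{47} (2012).

\bibitem[ESW03]{ESW03} D.~Eisenbud and F.-O.~Schreyer, with an appendix by J.~Weyman, \emph{Resultants and Chow forms via exterior syzygies}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem[GKZ94]{GKZ94} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[HKP06]{HKP06} M.~Hering, A.~K\"uronya and S.~Payne, \emph{Asymptotic cohomological functions of toric divisors}, Adv. Math. \textbf{207} (2006).

\bibitem[Hof52]{Hof52} A.~J.~Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Res. Nat. Bur. Standards \textbf{49} (1952).

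\bibitem[Khe03]{Khe03} A.~Khetan, \emph{The resultant of an unmixed bivariate system}, J. Symbolic Comput. \textbf{36} (2003).

\bibitem[Khe05]{Khe05} A.~Khetan, \emph{Exact matrix formula for the unmixed resultant in three variables}, J. Pure Appl. Algebra \textbf{198} (2005).

\bibitem[Kle66]{Kle66} S.~Kleiman, \emph{Toward a numerical theory of ampleness}, Ann. of Math. \textbf{84} (1966).

\bibitem[SZ94]{SZ94} B.~Sturmfels and A.~Zelevinsky, \emph{Multigraded resultants of Sylvester type}, J. Algebra \textbf{163} (1994).

\bibitem[Wey94]{Wey94} J.~Weyman, \emph{Calculating discriminants by higher direct images}, Trans. Amer. Math. Soc. \textbf{343} (1994).

\bibitem[WZ94]{WZ94} J.~Weyman and A.~Zelevinsky, \emph{Determinantal formulas for multigraded resultants}, J. Algebraic Geom. \textbf{3} (1994).

\bibitem[ZG00]{ZG00} M.~Zhang and R.~Goldman, \emph{Rectangular corner cutting and Sylvester $\cA$-resultants}, Proc. ISSAC 2000, ACM.

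\end{thebibliography}

\end{document}
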